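\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\m}{\mathfrak m}
\newcommand{\ep}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{On the Boundary Point Principle for divergence-type equations
with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Zaremba--Hopf--Oleinik lemma for uniformly elliptic and parabolic
equations in divergence form with arbitrary bounded measurable leading
coefficients, at every point outside a set of measure zero. This set depends
only on the leading coefficients: it serves for all normal directions and all
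domains satisfying the sharp interior Dini condition. Likewise, one null set
carries the singular parts of the harmonic measures of all Lipschitz domains.
\end{abstract}

\section{Introduction}

The Boundary Point Principle, or the normal derivative lemma, says that
\textit{a nonconstant supersolution cannot approach a boundary minimum faster
than linearly, unless the domain is too narrow there.} It goes back to
S.~Zaremba. E.~Hopf and O.A.~Oleinik proved it for elliptic equations in
nondivergence form, and their argument requires of the leading coefficients
only boundedness and uniform ellipticity. The sharp condition on the domain is
that it contains a Dini paraboloid with vertex at the given point. We refer to
the survey \cite{AN22} for these results.

For the divergence-type equations
\begin{align}
\mathcal Lu&:=-D_i(a^{ij}(x)D_ju)+b^i(x)D_iu=0,\label{ell}\\
\mathcal Mu&:=\partial_tu-D_i(a^{ij}(x;t)D_ju)+b^i(x;t)D_iu=0\label{par}
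\end{align}
the natural class of leading coefficients is again that of bounded measurable
functions. Yet the published versions of the principle need much more. R.~Finn
and D.~Gilbarg \cite{FG57} assumed H\"older continuity. D.E.~Apushkinskaya and
A.I.~Nazarov \cite{AN19}, whose paper is our starting point, treated both
(\ref{ell}) and (\ref{par}) with Dini continuous $a^{ij}$ and very singular
$b^i$. In the elliptic case Dini continuity was later relaxed to Dini mean
oscillation \cite{RSS23,DJV24}. See also the asymptotic formula in \cite{KM03}
and the lower bound for VMO coefficients in \cite{DJ25}. For a general
measurable matrix, none of these results guarantees linear growth at even one
point.

Some restriction is unavoidable. The principle can fail for continuous
$a^{ij}$, see \cite{AN22}. The singular harmonic measures constructed in
\cite{CFK81,MM81} show that it can even fail at almost every point of a smooth
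boundary. The main positive results without any continuity concern coefficients
independent of the transversal variable. For those, the harmonic and parabolic
measures are absolutely continuous \cite{JK81,HKMP15,AEN18}.

Our aim is to show that, for any given matrix, all such counterexamples are
confined to a single null set. \textit{For every bounded measurable uniformly
elliptic matrix $(a^{ij})$, symmetric or not, there is a set $Z$ of measure zero
such that the Boundary Point Principle holds at each point outside $Z$, in each
domain satisfying the interior Dini condition at that point} (Theorems
\ref{T-ell} and \ref{T-par}). The order of quantifiers matters here. No
direction of the normal is excluded, so the assertion cannot be obtained from a
statement about one family of surfaces by Fubini's theorem. We also estimate the
constant in the principle uniformly over directions (Theorem \ref{T-quant}).
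Finally, we show that Dahlberg's theorem on absolute continuity \cite{D77} holds
outside a null set which does not depend on the Lipschitz domain (Theorem
\ref{T-meas}).

The proof begins with the observation that at most places and scales any
operator is \emph{weakly} close to one with constant coefficients. For this we
use a deterministic form of the subadditive quantities from homogenization
theory \cite{AKM19,ABM18}. The resulting Carleson estimate is akin to the one in
the solution of the Kato problem \cite{AHLMT02}, which we do not use. The
passage from such estimates to the logarithm of the boundary flux follows ideas
of \cite{FKP91,DLM22,BTZ23}. The central point is that the error depends on the
half-space in a H\"older continuous way, with a constant which still satisfies
the Carleson estimate. This allows Kolmogorov's chaining argument over
directions. To pass from half-spaces to Dini paraboloids we prove a version of
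the Marcinkiewicz integral theorem which is also uniform in the direction.

\subsection{Notation and conventions}

Let $n\ge2$. We write:

\noindent $z=(x;t)=(x',x_n;t)$ for points of $\R^{n+1}$, and
$z+re=(x+re;t)$ for $e\in\R^n$;

\noindent $\|z\|=\max\{|x|,|t|^{1/2}\}$; distances in $\R^{n+1}$ refer to this
metric;

\noindent $K_r(z)=B_r(x)\times(t-r^2,t+r^2)$, \
$Q_r(z)=B_r(x)\times(t-r^2,t)$, \ $K_r=K_r(0)$;

\noindent $\zeta_{z,r}(y;s)=\zeta\big((y-x)/r;(s-t)/r^2\big)$;

\noindent $H(z,e)=\{(y;s):(y-x)\cdot e>0\}$, where $|e|=1$; only such sets are
called half-spaces;

\noindent $d$ for the distance to the boundary of a half-space, and $S$ for
surface measure;

\noindent $D$ for the spatial gradient, $\|\cdot\|_p$ for the $L^p$-norm, and
$\mathbf b=(b^1,\dots,b^n)$.
\medskip

The real measurable matrix $A=(a^{ij})$ is defined in the whole space and
satisfies
\begin{equation}\label{A}
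A\xi\cdot\xi\ge\nu|\xi|^2,\qquad |A\xi|\le\nu^{-1}|\xi|,\qquad\xi\in\R^n.
\end{equation}
Nothing else is assumed about $A$. The operator $\mathcal M$ with $\mathbf b=0$
is denoted by $\mathcal M_0$.

\begin{definition}
We write $\sigma\in\mathcal D$ if $\sigma$ is positive and nondecreasing on
$(0,1]$, and $\mathcal J_\sigma(s):=\int_0^s\sigma(\tau)\,d\tau/\tau$ is finite.
\end{definition}

Positive constants $C$, $c$, $N$ depend only on $n$ and $\nu$ unless stated
otherwise, and $f\asymp g$ means $cg\le f\le Cg$. We freely use the classical
theory of equations with measurable coefficients \cite{LSU68,AS67,A68}: the
maximum principle, the Caccioppoli and Harnack inequalities, H\"older estimates
up to the boundary of convex cylinders, the Gaussian upper bound, and the
\emph{local bound} for the supremum of a nonnegative subsolution by its
$L^p$-mean, $p>0$.

\section{Elliptic case}

A domain $\Omega\subset\R^n$ satisfies the \textit{interior
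$\mathcal C^{1,\mathcal D}$-paraboloid condition} at $x^0\in\partial\Omega$,
with unit axis $e$, if for some $\sigma\in\mathcal D$ and $R\in(0,1]$
$$
\{x:\ 0<|x-x^0|<R,\quad (x-x^0)\cdot e>|x-x^0|\,\sigma(|x-x^0|)\}\subset\Omega .
$$

\begin{thm}\label{T-ell}
Let $A=A(x)$ satisfy (\ref{A}). There is a set $Z\subset\R^n$ of measure zero,
determined by $A$ alone, with the following property.

Let $\Omega$ be any domain satisfying the interior
$\mathcal C^{1,\mathcal D}$-paraboloid condition, with axis $e$, at a point
$x^0\in\partial\Omega\setminus Z$. Let $\mathbf b\in L^q(\Omega)$, $q>n$.
Suppose that a nonconstant function
$u\in\mathcal C(\overline\Omega)\cap W^1_{2,\rm loc}(\Omega)$ satisfies
$\mathcal Lu\ge0$ weakly in $\Omega$ and attains its minimum at $x^0$. Then
$$
\liminf_{\ep\to+0}\frac{u(x^0+\ep e)-u(x^0)}{\ep}>0 .
$$
\end{thm}

\begin{proof}
This is the stationary case of Theorem \ref{T-par} below. Let
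$\widehat Z\subset\R^{n+1}$ be the null set given there, and let $Z$ consist of
those $x$ for which $(x;t)\in\widehat Z$ for almost all $t$. Then $|Z|=0$. For
$x^0\notin Z$ choose $t^0$ with $(x^0;t^0)\notin\widehat Z$. The paraboloid
(\ref{P}) lies in $\Omega\times\R$, and $u>u(x^0)$ in $\Omega$ by the strong
maximum principle. Hence Theorem \ref{T-par} applies.
\end{proof}

\begin{remark}
The Dini condition cannot be relaxed, even for the Laplacian, and $q=n$ is not
admissible; see \cite{AN22,RSS23}. Unlike the result of \cite{AN19}, the theorem
says nothing at a point prescribed in advance. By the counterexamples mentioned
above, this is unavoidable.
\end{remark}

\begin{remark}
The exceptional set may have to be of Hausdorff dimension $n$. Let
$E\subset\R$ be the Cantor set obtained by deleting, at step $k$, the middle
part of relative length $(k+4)^{-1/2}$ from each interval. Then $\dim E=1$. For
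$F=\dist(\cdot,E)$ and $a\in E$, step $k$ contributes at least $1/(4k+16)$ to
$\int F(\tau)(\tau-a)^{-2}d\tau$, so this integral diverges at $a$. Let $v$ be a
positive harmonic function above the graph of $F$, vanishing on the graph. Since
$F$ is nonnegative and Lipschitz, the divergence gives $v(a,\ep)=o(\ep)$ by
Burdzy's theorem, see \cite{G91}. The functions $v(x_1,x_n-s+F(x_1))$ solve one
and the same equation (\ref{ell}), with $\mathbf b=0$, in the half-spaces
$\{x_n>s\}$. Hence $Z\supset E\times\R^{n-1}$.
\end{remark}

\section{Parabolic case}

For $z^0=(x^0;t^0)$, $|e|=1$, $\sigma\in\mathcal D$ and $R\in(0,1]$ we consider
the paraboloid
\begin{equation}\label{P}
\mathcal P=\{z:\ t\le t^0,\ \ 0<\|z-z^0\|<R,\ \
(x-x^0)\cdot e>\|z-z^0\|\,\sigma(\|z-z^0\|)\}.
\end{equation}
The drift, extended by zero where it is not defined, is subject to the condition
\begin{equation}\label{b}
\mathbf b\in L^{q_2}\big(\R;L^{q_1}(\R^n)\big),\qquad n/q_1+2/q_2<1 .
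\end{equation}

\begin{thm}\label{T-par}
Let $A=A(x;t)$ satisfy (\ref{A}). There is a set $Z\subset\R^{n+1}$ of measure
zero, determined by $A$ alone, with the following property.

Let $\mathcal P$ be any paraboloid (\ref{P}) with $z^0\notin Z$, and let
$\mathbf b$ satisfy (\ref{b}). Suppose that
$u\in\mathcal C(\overline{\mathcal P})$ satisfies $\mathcal Mu\ge0$ weakly in the
interior of $\mathcal P$, and $u>u(z^0)$ in $\mathcal P$. Then
$$
\liminf_{\ep\to+0}\frac{u(x^0+\ep e;t^0)-u(x^0;t^0)}{\ep}>0 .
$$
\end{thm}

The drift enters only in Subsection \ref{ss-last}. Unless another equation is
named, a \emph{solution} is a continuous weak solution of $\mathcal M_0w=0$. A
solution in a part of a half-space $H$ which vanishes on $\partial H$ is
extended by zero, and its \emph{flux} is the distribution
$$
\omega_w(\zeta)=\int_H(w\,\partial_t\zeta-ADw\cdot D\zeta)\,dz .
$$
If $w\ge0$, the extension is a subsolution, so $\omega_w$ is a nonnegative
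measure on $\partial H$. In particular, $w_1\le w_2$ implies
$\omega_{w_1}\le\omega_{w_2}$.

\subsection{Positive solutions in half-spaces}

The following estimates are known, see \cite{FSY99,SY99}. We include a proof to
make clear that symmetry of $A$ plays no role. The argument for (a) follows
those papers, and the one for (c) and (d) follows \cite{DS20}.

\begin{lemma}\label{L-bdry}
Every half-space $H$ carries a positive solution $u_H$, vanishing on
$\partial H$, with the following properties. Let $e$ be the interior normal,
$z\in\partial H$, $r>0$, and put $\m=\m(z,r):=u_H(z+re)$.
\begin{itemize}
\item[(a)] $u_H\le C\m$ in $K_{2r}(z)$, and $u_H\ge c(\kappa)\m$ in
$K_{2r}(z)\cap H\cap\{d\ge\kappa r\}$.
\item[(b)] The flux $\omega_H$ of $u_H$ satisfies
$\omega_H(K_r(z))\asymp r^n\m$. In particular, it is a doubling measure.
\end{itemize}
Further, let $w$ be a solution in $K_{2r}(z)\cap H$ vanishing on $\partial H$.
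\begin{itemize}
\item[(c)] If $|w|\le\m$, then $|w|\le Cu_H$ in $K_r(z)$, and for some
$\alpha=\alpha(n,\nu)\in(0,1)$
$$
\osc_{K_\rho(z)\cap H}\frac w{u_H}\le C(\rho/r)^\alpha,\qquad\rho\le r .
$$
\item[(d)] If $w\ge0$ and $w(x+re;t-3r^2)\ge\m$, then $w\ge cu_H$ in $K_r(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Assume $0\in\partial H$, and let $V$ be the solution in $K_R\cap H$ equal to
$d$ on the parabolic boundary. Then $V\le R$, and $V\ge c(\kappa)R$ at the points
of $K_{3R/4}\cap H$ where $d\ge\kappa R$. For $z\in\partial H\cap K_{R/4}$ put
$$
M(\rho)=\sup_{K_\rho(z)}V,\qquad \underline m(\rho)=V(x+\rho e;t-2\rho^2).
$$
We claim that $M(r)\le C\underline m(r)$ for $r\le R/10$. The Harnack inequality
gives $\underline m(r)\ge c(r/\rho)^\gamma\underline m(\rho)$ for
$r\le\rho\le R/10$, with $\gamma=\gamma(n,\nu)$. So it suffices to prove the
claim for the radius $\rho\in[r,R/10]$ which maximizes $\rho^{-\gamma}M(\rho)$.

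Let $N$ be a large constant. If $N\rho>R/10$, the claim is clear. Otherwise
$M(N\rho)\le N^\gamma M(\rho)$. Let $\mu$ be the supremum of $V$ over
$B_{N\rho}(x)\times\{t-4\rho^2\}$. The subsolution $(V-\mu)_+$ vanishes on this
set. The energy estimate with the weight $\exp(-|y-x|/\rho)$ and the local bound
give
$$
M(\rho)-\mu\le C\exp(-cN)M(N\rho)\le M(\rho)/2
$$
if $N$ is large. On the other hand, Harnack chains show that
$V\le C(\rho/d)^{\gamma'}\underline m(\rho)$ in the part of
$B_{2N\rho}(x)\times(t-5\rho^2,t-3\rho^2)$ lying in $H$. The local bound with
$p<1/\gamma'$ yields $\mu\le C\underline m(\rho)$, and the claim follows.

By the claim and the Harnack inequality, $V$ satisfies (a) for $r\le R/20$. We
take for $u_H$ a subsequential limit of $V/V(e;0)$ as $R\to\infty$.

(b) The upper bound follows from (a) and the Caccioppoli inequality. Let $h$ be
the solution in the whole of $K_r(z)$ equal to $u_H$ on the parabolic boundary.
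Then $h\ge u_H$, so $h\ge c\m$ in $K'=K_{r/4}(z-re/2)$ by the Harnack
inequality, while $u_H=0$ in $K'$. Let $g$ solve the adjoint problem in $K_r(z)$
with zero data and right-hand side $r^{-2}1_{K'}$. Since $0\le g\le C$,
$$
cr^n\m\le r^{-2}\int_{K'}(h-u_H)\,dz=\int g\,d\omega_H\le C\omega_H(K_r(z)).
$$

(c), (d) We first show that for a small $\kappa=\kappa(n,\nu)$ the following is
true. \textit{Let $W$ be a solution in $Q_r(z)\cap H$ vanishing on $\partial H$.
If $W\ge-\kappa$ everywhere and $W\ge1$ for $d\ge\kappa r$, then
$W(z+\tau e)\ge0$ for $0<\tau<r$.} Indeed, the Harnack inequality for $W+\kappa$
gives $W\ge c_0$ at the points of $Q_{r/2}(z)\cap H$ where $d\ge\kappa r/2$,
with $c_0$ independent of small $\kappa$. The subsolution $W_-$ is supported in
a layer of width $\kappa r$. Hence $W_-\le C\kappa^{3/2}\le c_0\kappa$ in
$Q_{r/2}(z)$ by the local bound. Thus $W/c_0$ satisfies the same assumptions
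with $r/2$ in place of $r$, and we iterate.

We apply this in the cylinders $Q_{r/2}(z')$, $z'\in\partial H\cap K_r(z)$, to
multiples of $Cu_H\pm w$ and of $w-cu_H$. Together with (a) and the Harnack
inequality, this gives the first part of (c), and (d). Finally, if
$0\le w\le u_H$ in $K_{2\rho}(z)$, then (d) applies to a bounded multiple of
either $w$ or $u_H-w$. So the oscillation of $w/u_H$ decreases by a fixed factor
when the radius is halved.
\end{proof}

We fix one such function $u_H$ for each $H$.

\subsection{Almost linear solutions}

Put $\eta=\nu^2/32$ and
$$
\|h\|_*=\|h\|_2+\sup_{y\ne0}\|y\|^{-\eta}\|h(\cdot+y)-h\|_2 .
$$

\begin{lemma}\label{L-corr}
There is a Borel function $\delta(z,r)$ such that $0\le\delta\le C$,
\begin{equation}\label{Carl}
\int_0^\ell\int_{K_\ell(z^0)}\delta(z,r)^2\,\frac{dz\,dr}r\le C\ell^{n+2}
\qquad\text{for all }z^0\text{ and }\ell,
\end{equation}
and the following holds for all $z$ and $r$. After the rescaling which takes
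$K_r(z)$ to $K_1$, there are solutions $v^1,\dots,v^n$ in $K_{10}$ and a constant
matrix $\bar A$, $|\bar A|\le C$, such that each component $\Xi$ of $Dv^i-e_i$
and of $ADv^i-\bar Ae_i$ satisfies
\begin{equation}\label{weak}
\Big|\int\Xi\,h\,dz\Big|\le\delta(z,r)\,\|h\|_*\qquad
\text{for all $h$ supported in $K_{10}$.}
\end{equation}
\end{lemma}

\begin{proof}
Consider the grid of dyadic cubes of side $2^{-j}$ and height $4^{-j}$, and let
$\E_j$ denote averaging over the cubes of generation $j$. In a cube $P$, the
square integrable gradients of solutions form a closed subspace of
$L^2(P;\R^n)$, by the Poincar\'e inequality for solutions. Let $\Pi_j$ act in
each cube of generation $j$ as the orthogonal projection onto this subspace. A
solution remains a solution in a smaller cube, so the ranges of the $\Pi_j$
increase with $j$.

Introduce $2n$ bounded fields $G^i=e_i$, $G^{n+i}=A^Te_i$, and put
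$$
V_j^a=\Pi_jG^a,\qquad T_j=(G^a\cdot V_j^b)_{a,b=1}^{2n},\qquad
M_j=\E_jT_j=\big(\E_j[V_j^a\cdot V_j^b]\big)_{a,b=1}^{2n}.
$$
The matrices $M_j$ are symmetric, nonnegative and bounded. By orthogonality,
$$
\E_jM_{j+1}-M_j=
\big(\E_j[(V^a_{j+1}-V^a_j)\cdot(V^b_{j+1}-V^b_j)]\big)_{a,b}\ge0 .
$$
Hence, for the Hilbert--Schmidt norm,
$$
\E_j|M_{j+1}|^2-|M_j|^2=\E_j|M_{j+1}-M_j|^2
+2\operatorname{tr}\big[M_j(\E_jM_{j+1}-M_j)\big]\ge\E_j|M_{j+1}-M_j|^2 .
$$
Both relations telescope. For a cube $P_0$ of generation $j_0$ we get
$$
\sum_{j\ge j_0}\int_{P_0}\big(|V_{j+1}-V_j|^2+|M_{j+1}-M_j|^2\big)\,dz\le C|P_0|.
$$
Since $\E_{j+k}T_j-M_j=\E_{j+k}(T_j-T_{j+k})+(M_{j+k}-M_j)$, it follows that
$$
\sum_{j\ge j_0}\int_{P_0}|\E_{j+k}T_j-M_j|^2\,dz\le Ck^2|P_0| .
$$
For $P$ of generation $j$ we set
\begin{equation}\label{deltaP}
\delta(P)=\sum_{k\ge1}2^{-\eta k}\Big(\fint_P|\E_{j+k}T_j-M_j|^2\,dz\Big)^{1/2}.
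\end{equation}
Then $\delta(P)\le C$ and $\sum_{P\subset P_0}\delta(P)^2|P|\le C|P_0|$.

Let $M'$ and $M''$ be the upper left and lower left $n\times n$ blocks of $M_j$
in $P$. The solution $w$ equal to $\xi\cdot x$ on the parabolic boundary of $P$
satisfies $\fint_PDw=\xi$ and $\fint_P|Dw|^2\le C|\xi|^2$. Therefore
$$
|\xi|^2=\fint_P\Pi_j\xi\cdot Dw\le C|\xi|\,(M'\xi\cdot\xi)^{1/2},
$$
that is, $M'\ge c$. Define solutions $v^i$ in $P$ by
$Dv^i=\Pi_j\big((M')^{-1}e_i\big)$, and put $\bar A=M''(M')^{-1}$. Each $\Xi$ is
then a linear combination of the entries of $T_j-M_j$ with bounded constant
coefficients. Rescale so that $j=0$. For $h$ supported in $P$,
$$
\Big|\int_P\Xi h\Big|=\Big|\sum_{k\ge1}\int_P\E_k\Xi\,(\E_k-\E_{k-1})h\Big|
\le C\delta(P)\|h\|_*,
$$
because $\|h-\E_{k-1}h\|_2\le C2^{-\eta k}\|h\|_*$.

It remains to pass from cubes to cylinders. In each variable we either keep
generation $j$ in place or shift it, by $(-1)^j2^{-j}/3$ in space and by
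$4^{-j}/3$ in time. This gives $2^{n+1}$ grids, each of them nested, and every
cylinder $K_{2^{-j}/6}(z)$ lies in a cube of generation $j$ of one of them. We
put $\delta(z,r)=C\sum\delta(P)$, summing over the cubes $P\ni z$ of these grids
with $60r\le2^{-j}<120r$.
\end{proof}

Next we show that $\delta$ controls the Dirichlet problem in \emph{every}
half-space. It is essential that $\delta$ appears to the first power in all
three estimates below.

\begin{lemma}\label{L-model}
Rescale $K_r(z)$ to $K_1$ and write $\delta=\delta(z,r)$. There is
$t_0\in(-64,-60)$ with the following property. For $H=\{x\cdot e>s\}$,
$|s|\le1$, let $U$ be the solution in
$\mathcal T=(B_8\times(t_0,64))\cap H$ equal to $d$ on the parabolic boundary.
Then
\begin{equation}\label{U1}
\|U-d\|_{2,\mathcal T}\le C\delta ,
\end{equation}
and for $\zeta\in\mathcal C_0^2(K_2)$
\begin{equation}\label{U2}
\omega_U(\zeta)=(\bar Ae\cdot e)\int_{\partial H}\zeta\,dS+\Lambda_H(\zeta),
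\qquad|\Lambda_H(\zeta)|\le C\delta\|\zeta\|_{\mathcal C^2}.
\end{equation}
If $H'$ is another such half-space and $|e-e'|+|s-s'|\le\gamma$, then
\begin{equation}\label{U3}
|\Lambda_H(\zeta)-\Lambda_{H'}(\zeta)|\le
C\gamma^{\eta_1}\delta\|\zeta\|_{\mathcal C^2},\qquad\eta_1=\eta_1(n,\nu)>0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Take $\varphi\in\mathcal C_0^\infty(K_1)$ with $\int\varphi=1$,
and put $\varphi_k=2^{k(n+2)}\varphi(2^kx;4^kt)$. Subtracting constants, write
$v=x+\chi$ with $(\chi*\varphi_0)(0)=0$. Let $g$ be the matrix with columns
$ADv^i-\bar Ae_i$, so that $\partial_t\chi^i=\dv(ge_i)$. Since $\chi$ is
continuous, $\chi=\sum_{k\ge0}f_k$ uniformly in $K_9$, where
$$
f_0=\chi*\varphi_0,\qquad f_k=\chi*(\varphi_k-\varphi_{k-1}).
$$
The kernel $\varphi_1-\varphi_0$ has zero integral, so it is the space-time
divergence of a smooth field supported in $K_1$. Consequently, $2^kf_k$ (for
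$k\ge1$), $Df_k$ and $2^{-k}\partial_tf_k$ are sums of convolutions $\Xi*\psi_k$,
where the $\psi$ are fixed test functions rescaled like $\varphi$. We have
$\|\psi_k*h\|_*\le C2^{\eta k}\|h\|_2$ and $\|\psi_k\|_*\le C2^{(n+2)k}$. So
(\ref{weak}) and duality give
\begin{equation}\label{fk}
\big\|2^k|f_k|+|Df_k|+2^{-k}|\partial_tf_k|\big\|_{2,K_9}\le C2^{\eta k}\delta,
\qquad\|f_k\|_{\mathcal C^1(K_9)}\le C2^{(n+3)k}\delta .
\end{equation}
The function $\sum_k2^{k/2}\|f_k(\cdot;t)\|_{2,B_9}$ has $L^2$-norm at most
$C\delta$. We choose $t_0$ at which its value is at most $C\delta$.

\emph{Step 2.} Let $\theta_k$ be the solution in $\mathcal T$ equal to
$e\cdot f_k$ on the parabolic boundary. Since $d+e\cdot\chi=e\cdot v-s$ is a
solution, the maximum principle gives
\begin{equation}\label{Usum}
U=d+e\cdot\chi-\sum_k\theta_k .
\end{equation}
Let $\varrho(x)$ be the distance to the boundary of the base of $\mathcal T$,
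and $\lambda=4\eta=\nu^2/8$. The base is convex, so $\varrho$ is concave.
Testing $\dv D\varrho\le0$ with $\varrho^{\lambda-1}w^2$ gives the Hardy
inequality
$$
\int\varrho^{\lambda-2}w^2\le16\int\varrho^\lambda|Dw|^2
$$
for $w$ vanishing on the lateral boundary. Put $f=(1-2^k\varrho)_+\,e\cdot f_k$
and $w=\theta_k-f$, and test the equation for $\theta_k$ with
$\varrho^\lambda w$. By the Hardy inequality, the term
$\lambda\int\varrho^{\lambda-1}w\,ADw\cdot D\varrho$ is at most
$\frac\nu2\int\varrho^\lambda|Dw|^2$ in absolute value. Using the same inequality
in the terms containing $f$, we obtain
$$
\int_{\mathcal T}\varrho^\lambda|Dw|^2\le
C\int_{\mathcal T}\varrho^\lambda\big(|Df|^2+\varrho^2|\partial_tf|^2\big)
+C\|f_k(\cdot;t_0)\|_2^2\le C2^{(2\eta-\lambda)k}\delta^2 ,
$$
since $\varrho\le2^{-k}$ on the support of $f$. Thus
\begin{equation}\label{theta}
\|\theta_k\|_{2,\mathcal T}+\|\varrho^{\lambda/2}D\theta_k\|_{2,\mathcal T}
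\le C2^{-\eta k}\delta .
\end{equation}
Also $\|\chi\|_{2,K_9}\le C\delta$ by (\ref{fk}), and (\ref{U1}) follows. By
(\ref{Usum}), the identity in (\ref{U2}) holds with
\begin{equation}\label{Lambda}
\Lambda_H(\zeta)=\int_H(e\cdot\chi\,\partial_t\zeta-ge\cdot D\zeta)
-\sum_k\int_H(\theta_k\partial_t\zeta-AD\theta_k\cdot D\zeta).
\end{equation}
Let $\|\zeta\|_{\mathcal C^2}=1$. Then $\|1_HD\zeta\|_*\le C$, so the bound in
(\ref{U2}) follows from (\ref{weak}) and (\ref{theta}).

\emph{Step 3.} In proving (\ref{U3}) we may assume that $\gamma$ is small. A
translation by $y$ changes $(1_H-1_{H'})D\zeta$ by at most
$C\min\{\|y\|,\gamma\}^{1/2}$ in $L^2$. Hence
$\|(1_H-1_{H'})D\zeta\|_*\le C\gamma^{1/4}$, and the first integral in
(\ref{Lambda}) changes by at most $C\gamma^{1/4}\delta$.

Put $L=2^{(n+3)k}\delta$. The boundary H\"older estimate gives
$|\theta_k-e\cdot f_k|\le CL\varrho^{\alpha_0}$ with some $\alpha_0\in(0,1)$, and
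similarly for the function $\theta_k'$ corresponding to $H'$. On the parabolic
boundary of $\mathcal T\cap\mathcal T'$, either $t=t_0$ or
$\varrho+\varrho'\le C\gamma$. So $|\theta_k-\theta_k'|\le CL\gamma^{\alpha_0}$
there, and hence in the whole of $\mathcal T\cap\mathcal T'$.

Let $\mu=\gamma^{\alpha_0/2}$. The Caccioppoli inequality bounds the $L^2$-norm
of $D(\theta_k-\theta_k')$ over $K_2\cap H\cap\{d>\mu\}$ by $CL\mu$. By
(\ref{theta}), the remaining layers contribute at most $C\mu^{1/4}\delta$ to the
integrals in (\ref{Lambda}). So the $k$-th term of the series changes by at most
$$
C\delta\min\big\{2^{-\eta k},\ 2^{(n+3)k}\gamma^{\alpha_0/8}\big\}.
$$
Summation over $k$ gives (\ref{U3}).
\end{proof}

\subsection{Linear growth in all directions}

Fix $\phi\in\mathcal C_0^\infty(K_1)$, radial in $x$ and even in $t$, such that
$0\le\phi\le1$ and $\phi=1$ in $K_{1/2}$. For $\zeta\in\mathcal C_0^\infty(K_1)$
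we define
$$
\Phi[\zeta](z,e,r)=\frac{\omega_H(\zeta_{z,r})}{\omega_H(\phi_{z,r})},
\quad H=H(z,e);\qquad
\Delta(z,r)=\sum_{i\ge0}2^{-\alpha i/2}\delta(z,2^ir).
$$
Replacing $\delta(z,r)$ by $\delta(z,2^ir)$ in (\ref{Carl}) costs at most a
factor $C(1+i)$. Hence $\Delta$ is bounded and also satisfies (\ref{Carl}). We
call $\zeta$ \emph{balanced} if its integral over $\partial H(0,e)$ vanishes for
every $e$.

\begin{lemma}\label{L-flux}
Let $\zeta$ be balanced. Let $z',z''\in\overline K_r(z)$,
$\|z'-z''\|\le\gamma r$ and $|e'-e''|\le\gamma$, where $\gamma\le1$. Then
\begin{gather}
|\Phi[\zeta](z',e',r)|\le C\Delta(z,r),\label{F1}\\
|\Phi[\zeta](z',e',r)-\Phi[\zeta](z'',e'',r)|\le C\gamma^{2\beta}\Delta(z,r).
\label{F2}
\end{gather}
Here $\beta=\beta(n,\nu)\in(0,1)$, and $C$ depends also on $\zeta$.
\end{lemma}

\begin{proof}
Let $H=H(z',e')$. For $R=2^lr$, $l\ge0$, denote by $U_R$ the solution given by
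Lemma \ref{L-model} for the cylinder $K_R(z)$ and the half-space $H$. We write
it in the original variables, so that its boundary values are $d$. Its domain
contains $K_{6R}(z')\cap H$, and $0\le U_R\le9R$. The H\"older estimate near the
initial time and the Harnack inequality give $U_R(x'+2Re';t'-12R^2)\ge cR$, where
$z'=(x';t')$. By Lemma \ref{L-bdry}(c),(d),
\begin{equation}\label{Ucomp}
U_R\asymp\frac{R\,u_H}{\m(z',R)}\ \text{ in }K_{2R}(z')\cap H,\qquad
\osc_{K_r(z')\cap H}\log\frac{U_R}{u_H}\le C2^{-\alpha l}.
\end{equation}

Put $w=U_{2R}-U_R$ and $\delta'=\delta(z,R)+\delta(z,2R)$. By (\ref{U1}) and the
local bound, $|w|\le C\delta'R$ in $K_{4R}(z')$. We apply Lemma \ref{L-bdry}(c)
to the numerator and the denominator in
$$
\frac{U_{2R}}{U_R}=1+\frac{w/u_H}{U_R/u_H}\asymp1 .
$$
It shows that the oscillation of $\log(U_{2R}/U_R)$ over $K_r(z')\cap H$ is at
most $C2^{-\alpha l}\delta'$. We add these estimates for $R,2R,4R,\dots$; the
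remainder tends to zero by (\ref{Ucomp}). The result is
\begin{equation}\label{osc}
\osc_{K_r(z')\cap H}\log\frac{U_R}{u_H}\le
C\sum_{i\ge l}2^{-\alpha i}\delta(z,2^ir)\le C2^{-\alpha l/2}\Delta(z,r).
\end{equation}
Since the flux is monotone and $\omega_H$ is doubling, this implies
\begin{equation}\label{approx}
\Big|\Phi[\zeta](z',e',r)-
\frac{\Lambda_H(\zeta_{z',r})}{\omega_{U_R}(\phi_{z',r})}\Big|
\le C2^{-\alpha l/2}\Delta(z,r).
\end{equation}
Here we have passed to the units in which $R=1$, and used that
$\omega_{U_R}(\zeta_{z',r})=\Lambda_H(\zeta_{z',r})$ for balanced $\zeta$.

By (\ref{Ucomp}) and Lemma \ref{L-bdry}(b), the denominator in (\ref{approx}) is
at least $c2^{-Nl}$. By (\ref{U2}), the numerator is at most
$C2^{4l}\delta(z,R)$ in absolute value. Taking $l=0$ gives (\ref{F1}).

Now replace $(z',e')$ by $(z'',e'')$. We may assume $\eta_1\le1$. By (\ref{U2})
and (\ref{U3}), the numerator changes by at most
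$C2^{4l}\gamma^{\eta_1}\delta(z,R)$, and the denominator by at most
$C2^{4l}\gamma^{\eta_1}$. Since $\delta(z,R)\le2^{\alpha l/2}\Delta(z,r)$, the
left-hand side of (\ref{F2}) is at most
$$
C\big(2^{-\alpha l/2}+2^{N'l}\gamma^{\eta_1}\big)\Delta(z,r).
$$
It remains to choose $l$ with $2^{N'l}\asymp\gamma^{-\eta_1/2}$.
\end{proof}

We can now prove the quantitative form of the principle in half-spaces.

\begin{thm}\label{T-quant}
The function
$$
X^*(z)=\sup_{|e|=1}\ \sup_{0<r\le1}
\Big|\log\frac{u_{H(z,e)}(z+re)}{r\,u_{H(z,e)}(z+e)}\Big|
$$
has a lower semicontinuous majorant $X^{**}$ such that
$\int_{K_1(z^0)}\exp(cX^{**})\,dz\le C$ for every $z^0$. The constants depend
only on $n$ and $\nu$.
\end{thm}

\begin{proof}
Put
$$
\Theta_r(z,e)=r^{-n-1}\omega_{H(z,e)}(\phi_{z,r}),\qquad
X_r=\log(\Theta_r/\Theta_1).
$$
By Lemma \ref{L-bdry}, $\Theta_r\asymp\m(z,r)/r$. So we can take
$X^{**}=C+\sup_{e,\,r\le1}|X_r(\cdot,e)|$.

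\emph{Step 1: an identity.} We have $r\partial_rX_r=\Phi[\psi]$, where
$\psi=-(n+1)\phi-x\cdot D\phi-2t\partial_t\phi$. A shift of $z$ in time, or in a
direction $a\perp e$, does not change $H(z,e)$. Therefore
$$
r\partial_a\Phi[\zeta]=-\Phi[\partial_a\zeta]+\Phi[\zeta]\,\Phi[\partial_a\phi],
$$
and the same holds with $r^2\partial_t$ on the left and $\partial_t$ on the
right. Let $W=\Phi[x\phi]$, which is a vector orthogonal to $e$, and
$W^0=\Phi[2t\phi]$. Summing over an orthonormal basis of $e^\perp$, we get
\begin{equation}\label{ident}
\begin{gathered}
r\partial_r\log\Theta_r=\Phi[\psi]=G-I,\\
G=r\dv W+r^2\partial_tW^0,\qquad I=W\cdot\Phi[D\phi]+W^0\,\Phi[\partial_t\phi].
\end{gathered}
\end{equation}
As $W\perp e$, its tangential divergence is its distributional divergence. The
functions $\psi$, $x\phi$, $t\phi$, $D\phi$ and $\partial_t\phi$ are balanced. So
Lemma \ref{L-flux} applies to all these quantities, including $G=\Phi[\psi]+I$.
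In particular, $X_r$ is continuous in $(z,e)$.

\emph{Step 2: one or two directions.} Let either $Y_r=X_r(\cdot,e)$ and
$\ep=1$, or $Y_r=X_r(\cdot,e)-X_r(\cdot,e')$ and $\ep=|e-e'|^\beta\le1$. Denote
by $W_r$, $W^0_r$, $G_r$, $I_r$ the quantities in (\ref{ident}) in the first
case, and their differences in the second. By Lemma \ref{L-flux},
\begin{equation}\label{bounds}
\begin{gathered}
|W_r|+|W^0_r|+|G_r|\le C\ep\Delta(z,r),\quad|I_r|\le C\ep\Delta(z,r)^2
\quad\text{in }\overline K_r(z),\\
|G_r(z')-G_r(z)|+|I_r(z')-I_r(z)|\le C\ep\mu^\beta\Delta(z,r)
\quad\text{if }\|z'-z\|\le\mu r\le r .
\end{gathered}
\end{equation}
In the last line we used $\min\{\ep^2,\mu^{2\beta}\}\le\ep\mu^\beta$. Integrating
that line in $r$, we obtain
\begin{equation}\label{Yosc}
|Y_r(z')-Y_r(z)|\le C\ep\qquad\text{if }\|z'-z\|\le r\le1 .
\end{equation}

Let $P$ be a dyadic cube of side $\ell\le1$. Let $\xi\ge0$ be a standard cut-off
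function, equal to $1$ in $P$ and supported in a cylinder $K$ of radius $C\ell$.
For $\rho<r\le\ell$ we mollify $G_r$ at the scale $\tau=\sqrt{r\rho}$. By
(\ref{bounds}), this changes $G_r(z)$ by at most
$C\ep(\tau/r)^\beta\Delta(z,r)$. The mollified function has gradient at most
$C\ep\tau^{-1}\Delta(z,r)$ and time derivative at most
$C\ep\tau^{-2}\Delta(z,r)$. In its product with $\xi G_\rho$ we integrate by
parts, using (\ref{ident}). Altogether,
$$
\Big|\int\xi\,G_rG_\rho\,dz\Big|\le
C\ep^2(\rho/r)^{\beta/2}\int_K\Delta(z,r)\Delta(z,\rho)\,dz .
$$
The Cauchy inequality and (\ref{Carl}) for $\Delta$ now give, for all
$\rho<\ell$,
$$
\fint_P\Big|\int_\rho^\ell G_r\frac{dr}r\Big|^2dz\le C\ep^2,\qquad
\fint_P\int_\rho^\ell|I_r|\,\frac{dr}r\,dz\le C\ep .
$$
Hence $\fint_P|Y_\rho-Y_\ell|\le C\ep$.

Together with (\ref{Yosc}), this has three consequences in a unit dyadic cube
$P_0$. The dyadic BMO-norm of $Y_\rho$ is at most $C\ep$. The mean of $|Y_\rho|$
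is at most $C\ep$. Finally, $\sup_{\rho\le r\le1}|Y_r|$ exceeds the dyadic
maximal function of $Y_\rho$ by at most $C\ep$. We apply the John--Nirenberg
inequality and the maximal theorem, and let $\rho\to0$:
\begin{equation}\label{JN}
\Big\|\sup_{0<r\le1}|Y_r|\Big\|_{p,P_0}\le Cp\,\ep,\qquad p\ge2 .
\end{equation}

\emph{Step 3: all directions.} For $j\ge0$ take a $2^{-j}$-net $\mathcal E_j$ of
at most $C2^{jn}$ points in the unit sphere. Link each point of
$\mathcal E_{j+1}$ to a nearest point of $\mathcal E_j$. Since $X_r$ is
continuous in $e$,
$$
\sup_{e,r}|X_r|\le\max_{e\in\mathcal E_0}\sup_r|X_r(\cdot,e)|
+\sum_{j\ge0}\ \max_{(e,e')}\ \sup_r|X_r(\cdot,e)-X_r(\cdot,e')|,
$$
where the $j$-th maximum is over the links from $\mathcal E_{j+1}$ to
$\mathcal E_j$. By (\ref{JN}), the $L^p(P_0)$-norm of the right-hand side is at
most $Cp\sum_j2^{jn/p-j\beta}\le Cp$ for all $p\ge2n/\beta$. This is the required
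exponential integrability.
\end{proof}

\subsection{Paraboloids and lower-order terms}\label{ss-last}

A hyperplane through a good point may contain many bad points. The next lemma
shows that they are sparse on all such hyperplanes at once.

\begin{lemma}\label{L-Marc}
Let $E\subset\R^{n+1}$ be closed and $h=\dist(\cdot,E)$. Then for almost all
$z\in E$
\begin{equation}\label{Marc}
\sup_{|e|=1}\int_{\partial H(z,e)\cap K_1(z)}
\frac{h(y)}{\|y-z\|^{n+2}}\,dS(y)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $g_j$ and $g_j^*$ be the indicators of $\{2^{-j-1}<h\le2^{-j}\}$ and
$\{2^{-j-2}<h\le2^{-j+1}\}$, so that $\sum_jg_j^*\le3$. Let
$\mathcal A_{e,i}f(z)$ be the mean of $f$ over
$\partial H(z,e)\cap K_{2^{-i}}(z)$. For $z\in E$ we have $h(y)\le\|y-z\|$, so the
integral in (\ref{Marc}) is at most
$$
C\sum_{k\ge0}2^{-k}\sum_{i\ge0}\mathcal A_{e,i}\,g_{i+k}(z).
$$
If $|e-e'|\le2^{-k-2}$, a rotation shows that
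$\mathcal A_{e,i}\,g_{i+k}\le\mathcal A_{e',i}\,g^*_{i+k}$. Thus, for a given
$k$, only $C2^{k(n-1)}$ directions $e'$ have to be considered. For $f\ge0$
supported in $K_1(z^0)$,
$$
\int f\sum_i\mathcal A_{e',i}\,g^*_{i+k}=\sum_i\int g^*_{i+k}\,\mathcal A_{e',i}f
\le3\int_{K_2(z^0)}\sup_i\mathcal A_{e',i}f\le C\|f\|_{n/(n-1)},
$$
by the maximal theorem in each hyperplane orthogonal to $e'$. Hence
$\sum_i\mathcal A_{e',i}\,g^*_{i+k}$ has norm at most $C$ in $L^n(K_1(z^0))$. So
on $E$ the supremum in (\ref{Marc}) has a majorant whose norm in this space is at
most $C\sum_k2^{-k}2^{k(n-1)/n}<\infty$.
\end{proof}

From now on, constants may depend also on $q_1$, $q_2$ and the norm of
$\mathbf b$ in (\ref{b}). Let $\mathcal M'w$ denote either $\mathcal Mw$ or
$\mathcal M_0w-\dv(\mathbf bw)$. After reversal of time, the adjoint of
$\mathcal M$ is an operator of the second kind.

\begin{lemma}\label{L-drift}
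There is $\beta_1>0$ with the following property. Let $z\in\partial H$, $r\le1$,
$a\in\{0,1\}$ and $\ep\le1$. Suppose that $w$ vanishes on $\partial H$, and that
$\mathcal M'w=0$ and $|w-au_H|\le\ep\,\m(z,r)$ in $K_r(z)\cap H$. Then
$$
|w-au_H|\le C(\ep+r^{\beta_1})\,\m(z,\rho)\quad\text{in }K_\rho(z),
\qquad\rho\le r .
$$
\end{lemma}

\begin{proof}
Put $r_j=4^{-j}r$. Suppose that $|w-au_H|\le s_ju_H+\ep_j\m(z,r_j)$ in
$K_{r_j}(z)$; this is true for $j=0$ with $s_0=0$, $\ep_0=\ep$. Let $w_0$ solve
$\mathcal M_0w_0=0$ in $K_{r_j/2}(z)\cap H$ with boundary values $w$. After
rescaling to unit size, the norm of $\mathbf b$ is at most
$Cr_j^{1-n/q_1-2/q_2}$. The energy estimate bounds $\|w-w_0\|_2$ by this quantity
times $C\sup|w|$. Both $w$ and $w_0$ have H\"older norm at most $C\sup|w|$. By
interpolation,
$$
|w-w_0|\le Cr_j^{\beta_1}(1+s_j+\ep_j)\,\m(z,r_j).
$$

Split the boundary values of $w_0-au_H$ into their truncation to
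$[-s_ju_H,s_ju_H]$ and a remainder, which is bounded by $\ep_j\m(z,r_j)$. The
maximum principle for the first part and Lemma \ref{L-bdry}(c) for the second
give $|w_0-au_H|\le(s_j+N\ep_j)u_H$ in $K_{r_{j+1}}(z)$, with $N\ge1$. So our
assumption holds at the next scale with
$$
s_{j+1}=s_j+N\ep_j,\qquad\ep_{j+1}=Cr_j^{\beta_1}(1+s_j+\ep_j).
$$
At step $j$ the quantity $1+s_j+N\ep_j$ grows by a factor of at most
$1+Cr_j^{\beta_1}$. Hence $s_j+\ep_j\le C(\ep+r^{\beta_1})$ for all $j$, and
Lemma \ref{L-bdry}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-par}]
For $\lambda\in\mathbb N$ let $E_\lambda$ be the set where $X^{**}\le\lambda$,
both for $\mathcal M_0$ and for its adjoint. These sets are closed, and by
Theorem \ref{T-quant} they exhaust $\R^{n+1}$ up to a null set. We let $z\notin Z$
if, for some $\lambda$, the point $z$ belongs to $E=E_\lambda$ and satisfies
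(\ref{Marc}). By Lemma \ref{L-Marc}, $Z$ has measure zero.

Let $z^0=0$ be such a point, and assume $u(0)=0$. Put $H=H(0,e)$ and
$h=\dist(\cdot,E_\lambda)$. Constants may now depend on $\lambda$. Let $\m^*$ be
the counterpart of $\m$ for the adjoint of $\mathcal M_0$, and normalize by
$\m(0,1)=\m^*(0,1)=1$. By (\ref{Yosc}),
\begin{equation}\label{saw}
\m(y,r)\asymp\m^*(y,r)\asymp r\qquad
\text{for }y\in\partial H\cap K_1,\quad h(y)\le r\le1 .
\end{equation}

Let $v$ solve $\mathcal Mv=0$ in $K_{R_0}\cap H$ with boundary values $u_H$. The
energy and H\"older estimates give $|v-u_H|\le CR_0^{\beta_1}\m(0,R_0)$, as in the
last proof. We fix a small $R_0<R$. Then Lemma \ref{L-drift}, with $a=1$ and with
$a=0$, and (\ref{saw}) give
\begin{equation}\label{v}
v(\ep e;0)\ge c\ep\quad(\ep<R_0),\qquad v\le Cr\ \text{ in }K_r(y),
\end{equation}
the latter for $y\in\partial H\cap K_{R_0/2}$ and $h(y)\le r\le R_0/2$. We now
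correct $v$ so that it becomes nonpositive on the surface of the paraboloid.

Put $r(y)=h(y)+4\|y\|\sigma(4\|y\|)$. The function $h$ is $1$-Lipschitz, so
(\ref{Marc}) implies $h(y)=o(\|y\|)$ on $\partial H$. Choose $R_1<R_0/2$ so small
that $r(y)\le\|y\|/64$ on $\partial H\cap\overline K_{R_1}$. By the Vitali lemma,
this set with the origin removed is covered by cylinders $K_{r_i}(y_i)$ centered
in it, where $r_i=r(y_i)$ and the $K_{r_i/5}(y_i)$ are disjoint. In
$K_{r_i/5}(y_i)$ we have $r_i\le C\big(h(y)+\|y\|\sigma(8\|y\|)\big)$. Therefore
\begin{equation}\label{small}
\sum_i\Big(\frac{r_i}{\|y_i\|}\Big)^{n+2}\le
C\int_{\partial H\cap K_{2R_1}}\frac{h(y)\,dS(y)}{\|y\|^{n+2}}
+C\mathcal J_\sigma(16R_1),
\end{equation}
and the right-hand side tends to zero with $R_1$.

The cylinders $K_{2r_i}(y_i)$ cover the surface $d(z)=\|z\|\sigma(\|z\|)$ in
$\overline K_{R_1}\setminus\{0\}$. Indeed, if the projection of such a point $z$
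to $\partial H$ lies in $K_{r_i}(y_i)$, then $\|z\|\le4\|y_i\|$, whence
$d(z)\le r_i$.

Let $w_i$ be the bounded solution of $\mathcal Mw_i=0$ in $H\cap\{|t|<1\}$ with
zero initial values and lateral values $r_i\zeta_i$, where
$\zeta_i=\phi_{y_i,8r_i}$. By the boundary H\"older estimate, the Harnack
inequality and (\ref{v}),
\begin{equation}\label{wlow}
w_i\ge cr_i\ge c'v\qquad\text{in }K_{2r_i}(y_i)\cap H .
\end{equation}

To estimate $w_i$ at $p=(\ep e;0)$, let $\Gamma$ be the Green function of
$\mathcal M$ in $H$, and put $\rho=\|y_i\|/4$. The Gaussian bound gives
$\Gamma(z,y)\le C\rho^{-n}$ for $z\in K_\rho\cup\{p\}$ and $y\in K_\rho(y_i)$. We
use Lemma \ref{L-drift} with $a=0$, together with (\ref{saw}), twice. Applied in
$z$ at the origin, it gives $\Gamma(p,y)\le C\ep\rho^{-n-1}$; for $\ep\ge\rho$
this bound is trivial. Applied in $y$ at $y_i$, for the adjoint operator, it then
gives
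$$
\Gamma(p,y)\le C\ep\,r_i\,\rho^{-n-2},\qquad y\in K_{16r_i}(y_i).
$$
Since $\zeta_i(p)=0$, the Caccioppoli inequality yields
\begin{equation}\label{wup}
\begin{aligned}
w_i(p)&=-r_i\int_H\big(\Gamma(p,\cdot)(\partial_t\zeta_i+\mathbf b\cdot D\zeta_i)
+AD\zeta_i\cdot D\Gamma(p,\cdot)\big)\\
&\le Cr_i^{n+1}\sup_{K_{16r_i}(y_i)}\Gamma(p,\cdot)
\le C\ep\Big(\frac{r_i}{\|y_i\|}\Big)^{n+2}.
\end{aligned}
\end{equation}

The part of $\overline{\mathcal P}\cap\partial K_{R_1}$ not covered by the
cylinders $K_{2r_i}(y_i)$ is a compact subset of $\mathcal P$, so $u$ has a
positive minimum there. In view of (\ref{wlow}), for some $N=N(u,R_1)$ we have
$$
Nu\ge v-C\sum_iw_i
$$
on the parabolic boundary of $\mathcal P\cap K_{R_1}$. By compactness, the same
is true with a finite partial sum, up to an arbitrarily small error. So the
maximum principle extends the inequality to $\mathcal P\cap K_{R_1}$. By
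(\ref{v}) and (\ref{wup}),
$$
Nu(\ep e;0)\ge\ep\Big(c-C\sum_i\big(r_i/\|y_i\|\big)^{n+2}\Big)
$$
for small $\ep$, where $c$ and $C$ do not depend on $R_1$. By (\ref{small}), the
last factor is positive if $R_1$ is small. The theorem is proved.
\end{proof}

\section{Absolute continuity of the parabolic and harmonic measures outside a
null set}

In a Lipschitz domain the Boundary Point Principle may fail at some points even
for the Laplacian. What survives is the mutual absolute continuity of harmonic
and surface measures. This property also extends to measurable coefficients,
with one exceptional set for all domains. In this section $\mathbf b=0$.

\begin{thm}\label{T-meas}
Let $A$ satisfy (\ref{A}). There is a set $Z_1\subset\R^{n+1}$ of measure zero,
determined by $A$ alone, with the following property. For every bounded strongly
Lipschitz domain $\Omega\subset\R^n$, the parabolic measure of $\Omega\times\R$
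with pole $(x^1;t^1)$ and the surface measure are mutually absolutely continuous
on $(\partial\Omega\times(-\infty,t^1))\setminus Z_1$.

If $A=A(x)$, there is a null set $Z_2\subset\R^n$ such that, for every such
$\Omega$, the $\mathcal L$-harmonic measure and the surface measure are mutually
absolutely continuous on $\partial\Omega\setminus Z_2$.
\end{thm}

\begin{proof}
The parabolic measure is the flux of the Green function in the adjoint variables.
We therefore pass to the adjoint operator and reverse time, and put
$$
Z_1=\Big\{z:\ \int_0^1\delta(z,r)^2\,\frac{dr}r=\infty\Big\}.
$$
This is a null set by (\ref{Carl}). It suffices to prove the following: if a
positive solution vanishes on an open part of $\partial\Omega\times\R$, then its
flux there is equivalent to $S$ outside $Z_1$. The elliptic assertion then
follows by Fubini's theorem, if we regard the elliptic Green function as a
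stationary solution and put $Z_2=\{x:(x;t)\in Z_1\text{ for almost all }t\}$.

Locally, after a rotation, $\Omega=\{x_n>F(x')\}$ with $F$ Lipschitz in
$\R^{n-1}$. Constants, including $\alpha$, may now depend on the Lipschitz
constant. The map $\Psi(x;t)=(x',x_n+F(x');t)$ preserves volume. It transforms our
equation into one of the same type in $H=\{x_n>0\}$, and flux into flux. Below,
$\omega_H$, $\Phi$, $\Theta_r$, $W$ and $I$ refer to the new equation and to
$e=e_n$, while $\delta$ refers to the original one. By Lemma
\ref{L-bdry}(c),(d), it is enough to study $\omega_H$.

The new equation has a smaller ellipticity constant, so Step 2 of Lemma
\ref{L-model} requires a smaller $\eta$. The proof of Lemma \ref{L-corr} works
for every $\eta>0$. We therefore take as $Z_1$ the union of the above sets over
$\eta=1/j$, $j\ge32$, and use below a sufficiently small $\eta$ of this form.

\emph{Step 1.} Apply the construction (\ref{deltaP}) to $T_j=D'F$ and the
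martingale $M_j=\E_jD'F$. We obtain a bounded function $\delta_F(y,R)$ such that,
after rescaling, $D'F-p$ satisfies (\ref{weak}) with $\delta_F(y,R)$, for some
bounded constant vector $p$. The function $\delta_F$ satisfies (\ref{Carl}) and
does not depend on $y_n$. So it satisfies the analogous Carleson estimate on
$\partial H$.

Let $y,y^*\in\partial H$ and $R\ge\|y-y^*\|$. We claim that (\ref{U1}) and
(\ref{U2}) hold for the new equation, the cylinder $K_R(y)$ and the half-space
$H$, with another constant in place of $\bar Ae\cdot e$ and with
$$
\delta=\delta(\Psi y^*,NR)+\delta_F(y,R),
$$
where $N$ is large. Assume $y=0$, $R=1$ and $F(0)=0$. Let $v=x+\sum f_k$ and
$\bar A$ correspond to the original equation in $K_N(\Psi y^*)$. As in Step 1 of
Lemma \ref{L-model}, $F-p\cdot x'-\text{const}=\sum F_k$, where the $F_k$ obey
(\ref{fk}). Put $a=(-p,1)$. Then
$$
V:=(a\cdot v)\circ\Psi-\text{const}=x_n+\sum_k\big(F_k+(a\cdot f_k)\circ\Psi\big)
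$$
solves the new equation. The terms of the series are Lipschitz and obey the first
estimate in (\ref{fk}). Choosing $t_0$ as before and repeating Step 2 of that
lemma, we get $U=V-\sum\theta_k$ with the bounds (\ref{theta}). This gives
(\ref{U1}) and controls the contribution of the $\theta_k$ to $\omega_U(\zeta)$.

Since $V$ is a solution, its contribution depends only on the values of $\zeta$
on $\partial H$. We compute it in the original variables with the test function
$\hat\zeta=\zeta(x',0;t)\vartheta(x_n)$, where the smooth cut-off function
$\vartheta$ equals $1$ on $F(\{|x'|\le2\})$. Let $\|\zeta\|_{\mathcal C^2}=1$.
Then $\|1_{\{x_n>F\}}D\hat\zeta\|_*\le C$, and the contribution equals
$$
\int_{\partial H}\zeta\,\bar Aa\cdot(-D'F,1)\,dS+O(\delta)
=(\bar Aa\cdot a)\int_{\partial H}\zeta\,dS+O(\delta).
$$
This proves the claim. The proof of (\ref{F1}) used only (\ref{U1}) and
(\ref{U2}). Hence, for balanced $\zeta$ and $r\ge\|y-y^*\|$,
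\begin{equation}\label{Flip}
|\Phi[\zeta](y,e_n,r)|\le C\sum_{i\ge0}2^{-\alpha i/2}
\big(\delta(\Psi y^*,2^iNr)+\delta_F(y,2^ir)\big).
\end{equation}

\emph{Step 2.} Let $E$ be a nonempty compact subset of a unit dyadic cube $P_0$
of $\partial H$, and suppose that $\int_0^1\delta(\Psi y,r)^2\,dr/r\le M$ on $E$.
By inner regularity, it suffices to show that $\omega_H(E)=0$ if and only if
$S(E)=0$. Constants may now depend on $M$. Put $h=\dist(\cdot,E)$, and in
(\ref{Flip}) take for $y^*$ a point of $E$ nearest to $y$. For each dyadic cube
$P\subset P_0$ of side $\ell$ we get
\begin{equation}\label{Isaw}
\int_P\int_{h(y)<r<\ell}|I|\,\frac{dr}r\,dS\le CS(P).
\end{equation}

For $\rho=2^{-j}$ consider the weight $w_\rho(y)=\Theta_{\hat h(y)}(y,e_n)$, where
$\hat h=\max\{h,\rho\}$. We claim that
\begin{equation}\label{RJ}
\log\fint_Pw_\rho\,dS\le\fint_P\log w_\rho\,dS+C .
\end{equation}
If $\sup_P\hat h\ge2\sqrt n\,\ell$, then by doubling $w_\rho$ is comparable to a
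constant in $P$, and (\ref{RJ}) is clear. Otherwise, doubling and Fubini's
theorem give
$$
\int_Pw_\rho\,dS\le
C\int_P\hat h(y)^{-n-1}\omega_H\big(K_{\hat h(y)/2}(y)\big)\,dS(y)\le C\omega_H(P),
$$
while $\Theta_\ell\asymp\omega_H(P)/S(P)$ in $P$. Let $\xi_r$ be a cut-off
function, smooth at the scale $r$, equal to $1$ where $h\le r/2$ and to $0$ where
$h\ge r$. Since $\Phi[\psi]$ is bounded, (\ref{ident}) gives in $P$
$$
\log w_\rho-\log\Theta_\ell=
-\int_{\rho<r<\ell}\xi_r\,\big(r\dv W+r^2\partial_tW^0-I\big)\frac{dr}r+O(1).
$$
We integrate this over $P$. The term with $I$ is $O(S(P))$ by (\ref{Isaw}). In
the other terms we integrate by parts, recalling that $W$ and $W^0$ are bounded.
The boundary terms are at most $CS(P)\int_0^\ell(r/\ell)\,dr/r$. The derivatives
of $\xi_r$ vanish unless $h\le r\le2h$, so they also contribute $O(S(P))$. This
proves (\ref{RJ}). With Jensen's inequality it also shows that
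$\int_{P_0}w_\rho\,dS\asymp\omega_H(P_0)$.

The reverse Jensen inequality (\ref{RJ}) is the dyadic $A_\infty$ condition, see
\cite{H84,FKP91}. So, uniformly in $\rho$, a subset of $P_0$ has small measure
$S$ if and only if it has small measure $w_\rho\,dS$. Let $E_\rho$ be the union
of the dyadic cubes of side $\rho$ which meet $E$. By doubling,
$\int_{E_\rho}w_\rho\,dS\asymp\omega_H(E_\rho)$. Since $E_\rho$ decreases to $E$
as $\rho\to0$, we conclude that $\omega_H(E)=0$ if and only if $S(E)=0$.
\end{proof}

\begin{thebibliography}{AHLMT02}\small

\bibitem[AN19]{AN19} D.E. Apushkinskaya, A.I. Nazarov, On the Boundary Point
Principle for divergence-type equations, Rend. Lincei Mat. Appl. 30 (2019);
arXiv:1802.09636.

\bibitem[AN22]{AN22} D.E. Apushkinskaya, A.I. Nazarov, The normal derivative
lemma and surrounding issues, Russian Math. Surveys 77 (2022); arXiv:2206.08043.

\bibitem[ABM18]{ABM18} S. Armstrong, A. Bordas, J.-C. Mourrat, Quantitative
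stochastic homogenization and regularity theory of parabolic equations, Anal.
PDE 11 (2018).

\bibitem[AKM19]{AKM19} S. Armstrong, T. Kuusi, J.-C. Mourrat, Quantitative
Stochastic Homogenization and Large-Scale Regularity, Springer, 2019.

\bibitem[A68]{A68} D.G. Aronson, Non-negative solutions of linear parabolic
equations, Ann. Scuola Norm. Sup. Pisa 22 (1968).

\bibitem[AS67]{AS67} D.G. Aronson, J. Serrin, Local behavior of solutions of
quasilinear parabolic equations, Arch. Ration. Mech. Anal. 25 (1967).

\bibitem[AEN18]{AEN18} P. Auscher, M. Egert, K. Nystr\"om, The Dirichlet problem
for second order parabolic operators in divergence form, J. \'Ec. polytech.
Math. 5 (2018); arXiv:1611.00944.

\bibitem[AHLMT02]{AHLMT02} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh,
Ph. Tchamitchian, The solution of the Kato square root problem for second order
elliptic operators on $\R^n$, Ann. of Math. 156 (2002).

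\bibitem[BTZ23]{BTZ23} S. Bortz, T. Toro, Z. Zhao, Elliptic measures for
Dahlberg--Kenig--Pipher operators: asymptotically optimal estimates, Math. Ann.
385 (2023).

\bibitem[CFK81]{CFK81} L. Caffarelli, E. Fabes, C. Kenig, Completely singular
elliptic-harmonic measures, Indiana Univ. Math. J. 30 (1981).

\bibitem[D77]{D77} B. Dahlberg, Estimates of harmonic measure, Arch. Ration.
Mech. Anal. 65 (1977).

\bibitem[DLM22]{DLM22} G. David, L. Li, S. Mayboroda, Carleson measure estimates
for the Green function, Arch. Ration. Mech. Anal. 243 (2022).

\bibitem[DS20]{DS20} D. De Silva, O. Savin, A short proof of boundary Harnack
principle, J. Differential Equations 269 (2020).

\bibitem[DJ25]{DJ25} H. Dong, S. Jeon, Boundary estimates for elliptic operators
in divergence form with VMO coefficients, arXiv:2502.02755.

\bibitem[DJV24]{DJV24} H. Dong, S. Jeon, S. Vita, Schauder type estimates for
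degenerate or singular elliptic equations with DMO coefficients, Calc. Var.
Partial Differential Equations 63 (2024).

\bibitem[FSY99]{FSY99} E. Fabes, M. Safonov, Y. Yuan, Behavior near the boundary
of positive solutions of second order parabolic equations. II, Trans. Amer.
Math. Soc. 351 (1999).

\bibitem[FKP91]{FKP91} R. Fefferman, C. Kenig, J. Pipher, The theory of weights
and the Dirichlet problem for elliptic equations, Ann. of Math. 134 (1991).

\bibitem[FG57]{FG57} R. Finn, D. Gilbarg, Asymptotic behavior and uniqueness of
plane subsonic flows, Comm. Pure Appl. Math. 10 (1957).

\bibitem[G91]{G91} S.J. Gardiner, A short proof of Burdzy's theorem on the
angular derivative, Bull. London Math. Soc. 23 (1991).

\bibitem[HKMP15]{HKMP15} S. Hofmann, C. Kenig, S. Mayboroda, J. Pipher, Square
function/non-tangential maximal function estimates and the Dirichlet problem for
non-symmetric elliptic operators, J. Amer. Math. Soc. 28 (2015).

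\bibitem[H84]{H84} S.V. Hru\v s\v cev, A description of weights satisfying the
$A_\infty$ condition of Muckenhoupt, Proc. Amer. Math. Soc. 90 (1984).

\bibitem[JK81]{JK81} D. Jerison, C. Kenig, The Dirichlet problem in non-smooth
domains, Ann. of Math. 113 (1981).

\bibitem[KM03]{KM03} V. Kozlov, V. Maz'ya, Asymptotic formula for solutions to
the Dirichlet problem for elliptic equations with discontinuous coefficients
near the boundary, Ann. Sc. Norm. Super. Pisa (5) 2 (2003).

\bibitem[LSU68]{LSU68} O.A. Ladyzhenskaya, V.A. Solonnikov, N.N. Ural'tseva,
Linear and Quasi-linear Equations of Parabolic Type, AMS, 1968.

\bibitem[MM81]{MM81} L. Modica, S. Mortola, Construction of a singular
elliptic-harmonic measure, Manuscripta Math. 33 (1980/81).

\bibitem[RSS23]{RSS23} F. Rend\'on, B. Sirakov, M. Soares, Boundary weak Harnack
estimates and regularity for elliptic PDE in divergence form, Nonlinear Anal.
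235 (2023); arXiv:2207.13679.

\bibitem[SY99]{SY99} M. Safonov, Y. Yuan, Doubling properties for second order
parabolic equations, Ann. of Math. 150 (1999).

\end{thebibliography}
\end{document}
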